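\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\reset}{\textsc{Reset}}
\newcommand{\lazy}{\textsc{Lazy}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Tight bounds for preemptive online makespan minimization on unrelated machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In online makespan minimization on unrelated machines, jobs arrive over time,
their processing times depend on the machine, and the last job should finish
as early as possible. We show that the competitive ratio of the preemptive
problem is exactly $3/2$. This improves on the upper bound of $2$ due to
Shmoys, Wein, and Williamson. Our algorithm resembles the
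dial-a-ride algorithm \lazy\ in its reset step: it abandons its schedules
early and plans each new one as if no unfinished job had been touched. It is
deterministic, runs in polynomial time, and gives the same guarantee for
preemptive open shops. The matching lower bound holds for randomized
algorithms, and already for equal jobs with restricted assignment.
\end{abstract}

\section{Introduction}

In online makespan minimization on \emph{unrelated machines}, there are $m$
machines, and jobs arrive over time. A job $j$ has a \emph{release time}
$r_j\ge0$ and, for each machine $i$, a \emph{processing time}
$p_{ij}\in(0,\infty]$, at least one of which is finite. These values are
revealed at time $r_j$. From then on, running $j$ on machine $i$ for $x$ time
units completes the fraction $x/p_{ij}$ of the job. At any moment, a machine
runs at most one job and a job runs on at most one machine. The goal is to
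minimize the \emph{makespan}, the time at which the last job is complete.

We study the \emph{preemptive} problem, in which a job may be stopped and
resumed later on any machine, finitely many times. In the special case of
\emph{restricted assignment}, job $j$ has a size $p_j$ and a set of
\emph{eligible} machines, with $p_{ij}=p_j$ on these and $p_{ij}=\infty$ on
all others.

For an instance $\sigma$, let $\alg(\sigma)$ be the makespan of an online
algorithm and $\opt(\sigma)$ the smallest makespan of an offline schedule. The
algorithm is \emph{$\rho$-competitive} if
$\E[\alg(\sigma)]\le\rho\cdot\opt(\sigma)$ for every $\sigma$, where the
expectation is over its random choices, if any. Its \emph{competitive ratio}
is the infimum of these $\rho$. The competitive ratio of the problem is the
infimum over all algorithms, where $m$ is part of the instance.

\subsubsection*{Our results.}

We introduce an algorithm $\reset(k)$ with a parameter $k\in\mathbb N$ and use
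it to determine the competitive ratio of the problem (see
Table~\ref{tab:results}).

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}c@{\quad}c@{\qquad}c@{\quad}c}
\toprule
 & \multicolumn{2}{c}{old bounds} & \multicolumn{2}{c}{new bounds}\\
environment & lower & upper & lower & upper\\
\midrule
unrelated machines & $>1$ & $2$~\cite{SWW} & $3/2$ & $3/2$ (Thm~\ref{thm:upper})\\
restricted assignment & $>1$~\cite{LLP} & $2$~\cite{SWW} & $3/2$ (Thm~\ref{thm:lower}) & $3/2$\\
open shop & $5/4$~\cite{CVW} & $2$~\cite{SWW} & --- & $3/2$ (Thm~\ref{thm:general})\\
parallel jobs & $6/5$~\cite{Joh} & $2$~\cite{Joh} & --- & $3/2$ (Thm~\ref{thm:general})\\
\bottomrule
\end{tabular}
\medskip
\caption{Competitive ratios for preemptive makespan minimization with release
times and an unbounded number of machines.}\label{tab:results}
\end{table}

\begin{theorem}\label{thm:upper}
For all $k\ge1$ and $m\ge2$, $\reset(k)$ has a competitive ratio of exactly
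$\frac32+\frac1{2k}$ on $m$ unrelated machines. For fixed $k$, it runs in
polynomial time.
\end{theorem}

To our knowledge, the best upper bound so far was $2$, even for restricted
assignment. It comes from the batching algorithm of Shmoys, Wein, and
Williamson~\cite{SWW}, which is the case $k=1$. That algorithm is
\emph{schedule-based}: it completes one batch before it touches a job that was
released in the meantime. No deterministic algorithm of this kind beats $2$
(Observation~\ref{obs:batch}).

We complement Theorem~\ref{thm:upper} with a matching lower bound.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$, there is a number $m$ such that no randomized
algorithm is $(\frac32-\varepsilon)$-competitive on $m$ machines with
restricted assignment. This holds even if all jobs have the same size and the
offline schedule may not preempt.
\end{theorem}

\begin{corollary}
The competitive ratio of preemptive online makespan minimization is exactly
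$3/2$, for unrelated machines and for restricted assignment, with or without
randomization.
\end{corollary}

Our upper bound uses very little about the machines. It holds in every
\emph{preemptive environment} (defined in Section~\ref{sec:alg}), which
includes open shops and jobs that occupy several machines at once. It also
tolerates approximate offline schedules.

\begin{theorem}\label{thm:general}
In every preemptive environment, $\reset(k)$ is
$(\frac32+\frac1{2k})$-competitive. If it uses a $\gamma$-approximation
algorithm for the offline problem without release times, it is
$(\gamma+\frac12+\frac\gamma k)$-competitive.
\end{theorem}

For comparison, the reduction of~\cite{SWW} gives $2\gamma$. We do not
determine the exact ratios for open shops, for parallel jobs, or for a fixed
number of unrelated machines.

Finally, randomization can replace preemption if jobs are small. Let
$p_{\max}$ denote the largest finite processing time of the instance.

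\begin{theorem}\label{thm:small}
For every $k\ge1$, there is a randomized non-preemptive algorithm for
unrelated machines whose expected makespan is at most
\[
\Bigl(\frac32+\frac9{2k}\Bigr)\opt+k\,p_{\max}\ln(mk).
\]
For $m\ge2$, the randomized non-preemptive competitive ratio on instances with
$p_{\max}\ln m\le\eta\cdot\opt$ tends to $3/2$ as $\eta\to0$, where $m$ is
again part of the instance.
\end{theorem}

\subsubsection*{Related work.}

$\reset(k)$ resembles the algorithm \lazy\ for open online dial-a-ride. It was
introduced by Balig\'acs, Disser, Mosis, and Weckbecker~\cite{BDMW} and
analyzed tightly by Balig\'acs, Disser, Soheil, and Weckbecker~\cite{BDSW}.
\lazy\ beats all schedule-based algorithms by giving up schedules that it has
started. It does so by way of the origin, from where the next schedule can be
charged to the offline optimum. Our reset is analogous. The role of the origin is
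played by the state in which no unfinished job has been processed. Our return
to this state happens only in the bookkeeping, so it is free, and we need no
counterpart of the waiting parameter of \lazy. Like ours, the analysis in~\cite{BDSW} includes
a factor-revealing program over the last few schedules, a technique that its
authors credit to Bienkowski et al.~\cite{BKL}.

On identical machines, the preemptive problem has a $1$-competitive
algorithm~\cite{HL}. This fails once eligibility is restricted, and we refer to
the survey of Lee, Leung, and Pinedo~\cite{LLP} for the bounds known in that
setting. Chen, Vestjens, and Woeginger~\cite{CVW} showed that the ratio for
preemptive open shops with two machines is $5/4$. For preemptive parallel jobs,
Johannes~\cite{Joh} proved bounds of $6/5$ and $2$. Without release times,
optimal preemptive schedules can be computed in polynomial time for unrelated
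machines~\cite{LL} and for open shops~\cite{GS}.

Without preemption, the longest-job-first rule has ratio $3/2$ on identical
machines~\cite{CV}. Better ratios are known with restarts~\cite{HKTWZ} and for
every fixed $m$~\cite{WYZ}. These results do not extend to unrelated machines.

In the list model, each job must be assigned as soon as it is revealed. There,
restricted assignment has ratio $\Theta(\log m)$~\cite{ANR}. Our lower bound
borrows from~\cite{ANR} the idea of confining later jobs to a randomly
shrinking set of machines. We combine it with the classical statistics of
records in a random sequence~\cite{Ren}, which also underlie the secretary
problem. Processing a job at a rate tied to its original size is reminiscent of
the average rate rule in speed scaling~\cite{YDS}.

\section{Algorithm description and notation}\label{sec:alg}

A \emph{preemptive environment} specifies, for every finite set of jobs,
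finitely many admissible \emph{configurations}. A configuration assigns a
non-negative rate to each job. We assume that
\begin{itemize}
\item admissibility depends only on the jobs with positive rate, and is known
once these jobs are released,
\item setting a rate to zero preserves admissibility, and
\item every job has positive rate in some admissible configuration.
\end{itemize}
A \emph{schedule} is a finite sequence of admissible configurations with
durations. A job is complete when its accumulated progress reaches $1$, after
which its rate is zero.

On unrelated machines, a configuration is a matching of jobs to machines, and
job $j$ has rate $1/p_{ij}$ if it is matched to $i$. In an open shop, we treat
each operation as a job, and a configuration runs operations that share neither
a machine nor a parent job. For parallel jobs, it runs a set of jobs that
together need at most $m$ machines.

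For a set $R$ of jobs, let $S(R)$ be a shortest schedule that processes all
jobs of $R$ \emph{from scratch}, ignoring release times. We write $|S(R)|$ for
its length. In the approximate version of the algorithm, $S(R)$ may be longer
than the shortest such schedule by a factor of $\gamma\ge1$. Let $S(R)/k$ be
the schedule obtained from $S(R)$ by dividing all durations by $k$. It advances
every job of $R$ by exactly $1/k$.

The algorithm works in \emph{rounds} (see Algorithm~\ref{alg:reset}). We denote
by $R_t$ the set of jobs that are released by time $t$ and not yet complete.

\begin{algorithm}[h]
\caption{$\reset(k)$}\label{alg:reset}
\emph{whenever no round is running at the current time $t$:}\\
\eIf{$R_t=\emptyset$}{wait for the next release}
{compute $S(R_t)$, disregarding all progress made so far\\
 start a round that executes $S(R_t)/k$}
\end{algorithm}

Note that $k$ copies of $S(R_t)/k$ form a complete schedule of length
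$|S(R_t)|$. One can think of the algorithm as abandoning this schedule after
the first copy. Every job takes part in exactly $k$ consecutive rounds,
beginning with the first round that starts at or after its release.

For the analysis, fix a non-empty instance and consider the last maximal
sequence of rounds that follow each other without a pause. Number these rounds
$1,\dots,n$. Round $i$ has start time $t_i$, duration $s_i$, and job set $R_i$
(from here on, the index of $R$ is a round). For $i\le0$, we put $t_i=t_1$ and
$s_i=0$. Then $t_{i+1}=t_i+s_i$ for all $i<n$, and the makespan is $t_n+s_n$.

\begin{observation}\label{obs:release}
We have $n\ge k$. For $1\le i\le n$, every job in $R_i$ is released at time
$t_{i-k}$ or later.
\end{observation}
\begin{proof}
A job of round $1$ needs $k$ rounds, and there is no pause while it is
incomplete. Hence $n\ge k$. Either $t_1=0$, or the algorithm pauses just before
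$t_1$ with all released jobs complete. So no job of $R_1\cup\dots\cup R_n$ is
released before $t_1$.

Let $f\ge i-k+1$ be the first round of a job in $R_i$. If $f=1$, then $i\le k$
and $t_{i-k}=t_1$, and we are done. Otherwise, the job missed round $f-1$, so
it was released after $t_{f-1}\ge t_{i-k}$. \qed
\end{proof}

\section{Factor-revealing approach}\label{sec:fr}

As in~\cite{BDSW}, we describe the end of a run by a few variables and
maximize the makespan subject to inequalities that every run satisfies. Two
schedules suffice in~\cite{BDSW}. We need the last $2k$ rounds, because the
final $k$ rounds contain jobs that arrived during the $k$ rounds before them.

Normalize $\opt=1$, let $\gamma=1$, and write $\tau=t_{n-k}$. We prove in
Lemma~\ref{lem:round} that every run is feasible for the linear program
\begin{align}
\max\quad & \tau+s_{n-k}+\sum_{i=0}^{k-1}s_{n-i}\nonumber\\
\text{s.t.}\quad
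& k\,s_{n-i}\le 1-\tau+\sum_{h=1}^{i}s_{n-k-h} && (0\le i<k),\label{lp1}\\
& k\,s_{n-k-h}\le1 && (0\le h<k).\label{lp2}
\end{align}
The objective is the makespan. An optimal dual solution gives the multiplier
$1/k$ to each constraint~\eqref{lp1} and to~\eqref{lp2} with $h=0$. It gives
the multiplier $(k-h)/k^2$ to~\eqref{lp2} with $h\ge1$. Its value is
$\frac32+\frac1{2k}$. We spell out this calculation in
Section~\ref{sec:upper}, and then realize an optimal primal solution by an
instance.

That instance also suggests how to attack arbitrary algorithms. It contains a
stream of jobs that the optimum processes on arrival, and of which the fraction
$t$ has been released by time $t$. At this time, $\reset(k)$ works on the stream
at about $t$ times full speed. By time $1$, it has thus completed about
$\int_0^1t\,dt=\frac12$ of the stream. To impose this on every algorithm, we
must hide the stream, so that work done at time $t$ belongs to it with
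probability at most $t$. We achieve this in Section~\ref{sec:lower}.

\section{Analysis in general environments}\label{sec:upper}

In this section, we prove Theorems~\ref{thm:upper} and~\ref{thm:general}. We
begin by charging each round to the part of the optimal schedule that follows
the start of an earlier round.

\begin{lemma}\label{lem:round}
For $1\le i\le n$, we have $k\,s_i\le\gamma\,(\opt-t_{i-k})$. In particular,
$t_{n-k}\le\opt$, and $s_i\le\gamma\opt/k$ for all $i\le n$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:release}, an optimal offline schedule does all of its
work on $R_i$ within the interval $[t_{i-k},\opt]$. Restrict it to this
interval and set the rates of all other jobs to zero. This gives a schedule of
length $\opt-t_{i-k}$ that processes $R_i$ from scratch. Therefore
$k\,s_i=|S(R_i)|\le\gamma(\opt-t_{i-k})$. The other two statements follow from
$s_n\ge0$ and $t_{i-k}\ge0$. \qed
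\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
Scale time so that $\opt=1$, and let $\tau=t_{n-k}\in[0,1]$. By
Lemma~\ref{lem:round}, no round is longer than $\gamma/k$. For $0\le i<k$, we
thus have
\begin{equation}\label{eq:back}
t_{n-k-i}=\tau-\sum_{h=1}^{i}s_{n-k-h}
\ge\max\Bigl\{0,\ \tau-\frac{i\gamma}{k}\Bigr\}.
\end{equation}
Since $n\ge k$, the lemma applies to each of the last $k$ rounds, and we obtain
\begin{equation}\label{eq:makespan}
t_n+s_n=\tau+s_{n-k}+\sum_{i=0}^{k-1}s_{n-i}
\le\tau+\frac\gamma k+\frac\gamma k\sum_{i=0}^{k-1}\bigl(1-t_{n-k-i}\bigr).
\end{equation}
For $\gamma=1$, inserting $t_{n-k-i}\ge\tau-i/k$ yields
\[
t_n+s_n\le\tau+\frac1k+(1-\tau)+\frac{k-1}{2k}=\frac32+\frac1{2k}.
\]
For general $\gamma$, the function $x\mapsto\max\{0,\tau-x\}$ is
non-increasing, and $\tau\le\gamma$. Hence~\eqref{eq:back} gives
\[
\frac\gamma k\sum_{i=0}^{k-1}t_{n-k-i}
\ge\int_0^\gamma\max\{0,\tau-x\}\,dx=\frac{\tau^2}2 .
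\]
By~\eqref{eq:makespan}, the makespan is at most
$\gamma+\frac\gamma k+\tau-\frac{\tau^2}2\le\gamma+\frac\gamma k+\frac12$. \qed
\end{proof}

\subsection{Lower bounds on two machines}

We now show that the analysis is tight for every $k$.

\begin{proposition}\label{prop:tight}
The competitive ratio of $\reset(k)$ on two machines with restricted assignment
is at least $\frac32+\frac1{2k}$.
\end{proposition}
\begin{proof}
Let $0<\delta<1/k$. Job $a$ has size $1$, is released at time $0$, and is
eligible for machine $1$ only. For $1\le i\le k$, job $b_i$ has size $1/k$, is
released at time $(i-1)/k+\delta$, and is eligible for machine $2$ only.
Starting every job at its release shows that $\opt\le1+\delta$.

The first $k$ rounds contain $a$, and each has duration $1/k$. Job $b_i$
therefore takes part in rounds $i+1,\dots,i+k$. For $1\le h\le k$, round $k+h$
consists of $b_h,\dots,b_k$ and has duration $(k-h+1)/k^2$. The makespan is
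$1+\frac{k+1}{2k}=\frac32+\frac1{2k}$. Letting $\delta\to0$ proves the claim.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
The ratio follows from Theorem~\ref{thm:general} and
Proposition~\ref{prop:tight}, where we add unusable machines if $m>2$. There
are at most $k$ rounds per job. Each requires an optimal preemptive schedule on
unrelated machines without release times, which can be computed in polynomial
time~\cite{LL}. \qed
\end{proof}

A similar instance shows that it is necessary to abandon schedules.

\begin{observation}\label{obs:batch}
Every deterministic schedule-based algorithm has a competitive ratio of at
least $2$.
\end{observation}
\begin{proof}
Release the job $a$ from above, and let $t$ be the time at which the algorithm
starts the batch containing it. If $t\ge1$, the ratio is at least $2$.
Otherwise, take a small $\delta>0$ and release, at time $t+\delta$, a job of
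size $1-t-\delta$ for machine $2$. Then $\opt=1$. The algorithm starts the new
job at time $t+1$ at the earliest, so its makespan is at least $2-\delta$. \qed
\end{proof}

\section{Lower bound on unrelated machines}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. We construct a random
instance in which the machines form a high-dimensional box. Every job is
eligible for one axis-parallel line of this box. Over time, the box shrinks in
random directions. The machines that remain at the end should only ever have
worked on lines that remain entirely, but an online algorithm cannot tell which
lines these are.

Fix an integer $T\ge2$, and let
\[
q=T^2,\qquad N=T^3,\qquad w=\frac TN=\frac1{T^2},\qquad p=\frac{w}{q-1}.
\]
The machines are the points of $\{1,\dots,q^{T-1}\}^N$. The instance has $T$
\emph{steps}, where step $t$ is the time interval $[t-1,t)$. For every
\emph{direction} $\ell\in\{1,\dots,N\}$, we define sets
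$A_\ell^1\supseteq\dots\supseteq A_\ell^T$ as follows.
\begin{itemize}
\item In step $1$, every direction is \emph{renewed}, and
$A^1_\ell=\{1,\dots,q^{T-1}\}$.
\item In step $t\ge2$, direction $\ell$ is renewed with probability $1/t$. If it
is, $A_\ell^t$ is a uniformly random subset of $A_\ell^{t-1}$ of size
$|A_\ell^{t-1}|/q$. Otherwise, $A_\ell^t=A_\ell^{t-1}$.
\end{itemize}
All random choices are independent. Let $B^t=A_1^t\times\dots\times A_N^t$. An
\emph{$\ell$-line} of $B^t$ is a maximal subset of $B^t$ whose points agree in
all coordinates except the $\ell$-th. For fixed $\ell$, these lines partition
$B^t$.

At time $t-1$, for every direction $\ell$ renewed in step $t$ and every
$\ell$-line $L$ of $B^t$, we release $(q-1)|L|$ jobs of size $p$ with eligible
set $L$. We say that these jobs have \emph{type} $\ell$. Their total size is
$w|L|$.

Let $H_t$ denote the outcome of the random choices in steps $1,\dots,t$, and let
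$F_\ell$ be the last step in which $\ell$ is renewed. The renewal probabilities
are those of records in a random sequence, and they have the following
well-known property.

\begin{observation}\label{obs:record}
For $1\le t\le T$, we have $\Pr[F_\ell\le t\mid H_t]=t/T$. In particular,
$F_1,\dots,F_N$ are independent and uniform on $\{1,\dots,T\}$.
\end{observation}
\begin{proof}
The event $F_\ell\le t$ says that $\ell$ is not renewed in steps
$t+1,\dots,T$. It is independent of $H_t$ and has probability
$\prod_{u=t+1}^T(1-1/u)=t/T$. \qed
\end{proof}

We first bound the optimum. The point is that all jobs of one type can be
processed at once, no matter how often their direction was renewed.

\begin{lemma}\label{lem:slot}
All jobs of type $\ell$ can be processed without preemption in any time
interval of length $\frac q{q-1}w$ that starts at time $F_\ell-1$ or later.
\end{lemma}
\begin{proof}
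All these jobs are released by time $F_\ell-1$. Let $u_1<\dots<u_g=F_\ell$ be
the steps in which $\ell$ is renewed. Consider the jobs released in step $u_h$
for a line $L$.

If $h<g$, we use the machines $x\in L$ with
$x_\ell\in A_\ell^{u_h}\setminus A_\ell^{u_{h+1}}$. There are
$\frac{q-1}q|L|$ of them, so each receives $q$ jobs. If $h=g$, we use all
machines of $L$, and each receives $q-1$ jobs.

No machine is used twice. Indeed, different values of $h$ use disjoint sets of
$\ell$-th coordinates, and the lines for one value of $h$ are disjoint. Every
machine is thus done after $qp=\frac q{q-1}w$ time units. \qed
\end{proof}

\begin{lemma}\label{lem:opt}
There is a non-preemptive offline schedule whose expected makespan is at most
$T^2/(T-1)$.
\end{lemma}
\begin{proof}
Let $X_t=w\cdot|\{\ell:F_\ell=t\}|$. The schedule consists of $T$ consecutive
phases, where phase $t$ has length $\frac q{q-1}\max\{1,X_t\}$. Phase $t$ starts
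at time $t-1$ or later. By Lemma~\ref{lem:slot}, it has room to process the
types $\ell$ with $F_\ell=t$ one after another.

By Observation~\ref{obs:record}, $X_t$ has mean $wN/T=1$ and variance at most
$w^2N/T=1/T^2$. Hence $\E[\max\{1,X_t\}]\le1+\E|X_t-1|\le1+1/T$. The expected
makespan is at most
\[
\frac{T^2}{T^2-1}\cdot T\Bigl(1+\frac1T\Bigr)=\frac{T^2}{T-1}.\quad\qed
\]
\end{proof}

We now turn to online algorithms. Call a job \emph{critical} if its eligible
set is contained in the final box $B^T$.

\begin{lemma}\label{lem:critical}
A job of type $\ell$ can only be critical if it is released in step $F_\ell$.
The critical jobs have total size $T|B^T|$.
\end{lemma}
\begin{proof}
Consider a job of type $\ell$ released in step $t$. The $\ell$-th coordinates of
its eligible machines range over all of $A_\ell^t$. If $t<F_\ell$, then
$A_\ell^T$ is a proper subset of $A_\ell^t$, and the job is not critical.

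For $t=F_\ell$, we have $A_\ell^t=A_\ell^T$. The $\ell$-lines of $B^t$ that lie
in $B^T$ are then exactly the $\ell$-lines of $B^T$, and these partition $B^T$.
So the critical jobs of type $\ell$ have total size $w|B^T|$. Summing over all
types gives $Nw|B^T|=T|B^T|$. \qed
\end{proof}

The next lemma is the core of the argument. Fix a deterministic online
algorithm, and let $Y$ be the total amount of processing that it gives to
critical jobs during $[0,T)$.

\begin{lemma}\label{lem:useful}
We have $\E\bigl[Y/|B^T|\bigr]\le(T+1)/2$.
\end{lemma}
\begin{proof}
Fix a time $z$ in step $t$, and condition on $H_t$. This determines which job
each machine runs at time $z$. Consider a machine $x$ that runs a job of type
$\ell$. The job was released in step $t$ or earlier. If it is critical, then
$x\in B^T$ and, by Lemma~\ref{lem:critical}, $F_\ell\le t$. In particular, only
machines $x\in B^t$ matter.

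Condition further on which directions are renewed in each of the steps
$t+1,\dots,T$, but not on the chosen subsets. This determines $|B^T|$ and
whether $F_\ell\le t$. The sets $A_1^T,\dots,A_N^T$ are now independent,
uniformly random subsets of $A_1^t,\dots,A_N^t$ with known sizes. Thus every
$x\in B^t$ lies in $B^T$ with probability $|B^T|/|B^t|$. Averaging over the
renewals and using Observation~\ref{obs:record}, we get
\[
\E\biggl[\frac{\mathbf 1[x\in B^T]\cdot\mathbf 1[F_\ell\le t]}{|B^T|}
\biggm| H_t\biggr]
=\frac{\Pr[F_\ell\le t\mid H_t]}{|B^t|}=\frac{t}{T\,|B^t|}.
\]
Let $y(z)$ be the number of machines that run a critical job at time $z$.
Summing over the machines in $B^t$ yields $\E[y(z)/|B^T|]\le t/T$. Since
$Y=\int_0^Ty(z)\,dz$, we conclude that
\[
\E\bigl[Y/|B^T|\bigr]\le\sum_{t=1}^T\frac tT=\frac{T+1}2.\quad\qed
\]
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Critical jobs can only run on the machines in $B^T$. By
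Lemma~\ref{lem:critical}, every schedule therefore has makespan at least $T$.
At time $T$, the algorithm has $T|B^T|-Y$ units of critical work left for these
machines. Its makespan is thus at least $2T-Y/|B^T|$, and
Lemma~\ref{lem:useful} gives
\[
\E[\alg]\ge2T-\frac{T+1}2=\frac{3T-1}2 .
\]
This holds for every deterministic algorithm. By averaging over the random
choices of the algorithm, it also holds for every randomized one. If the
algorithm is $\rho$-competitive, even against non-preemptive offline schedules
only, then Lemma~\ref{lem:opt} implies $\frac{3T-1}2\le\rho\,\frac{T^2}{T-1}$.
Hence
\[
\rho\ge\frac{(3T-1)(T-1)}{2T^2}>\frac32-\frac2T .
\]
Choosing $T\ge2/\varepsilon$ completes the proof. \qed
\end{proof}

\section{Analysis without preemption}

In this section, we prove Theorem~\ref{thm:small} by randomized rounding. The
algorithm simulates $\reset(k)$. When job $j$ is released, it draws $y_j$
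uniformly from $(0,1]$. At the moment the simulated progress of $j$ reaches
$y_j$, it appends $j$ to the queue of the machine that runs $j$ in the
simulation. Each machine processes its queue in order, without preemption and
without unnecessary idling. Let $V$ be the makespan of the simulation, which
does not depend on the random choices.

\begin{lemma}\label{lem:rounding}
The expected makespan is at most $(1+\frac2k)V+k\,p_{\max}\ln(mk)$.
\end{lemma}
\begin{proof}
For $0\le g<k$, let $z_g=gV/k$, and let $L_{ig}$ be the total processing time of
the jobs appended to machine $i$ at time $z_g$ or later. The last busy period of
machine $i$ begins when some job is appended, at a time in $[z_g,z_g+V/k]$ for
some $g$. So the makespan is at most $\max_{i,g}(z_g+V/k+L_{ig})$.

Suppose the simulation runs $j$ on $i$ for $x$ time units after $z_g$. Then $j$
contributes $p_{ij}$ to $L_{ig}$ with probability $x/p_{ij}$, and nothing
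otherwise. Hence $L_{ig}$ is a sum of independent variables with values in
$[0,p_{\max}]$, and $\E[L_{ig}]\le V-z_g$.

Let $\lambda=1/(k\,p_{\max})$. Each of these variables $X$ satisfies
\[
\E\bigl[e^{\lambda X}\bigr]\le1+(e^{1/k}-1)\frac{\E[X]}{p_{\max}}
\le\exp\Bigl(\lambda\bigl(1+\tfrac1k\bigr)\E[X]\Bigr),
\]
by convexity and because $e^x-1\le x+x^2$ on $[0,1]$. Consequently,
$Z_{ig}=L_{ig}-(1+\frac1k)(V-z_g)$ satisfies $\E[e^{\lambda Z_{ig}}]\le1$.
Jensen's inequality now yields $\E[\max_{i,g}Z_{ig}]\le\ln(mk)/\lambda$. The
claim follows, since $z_g+V/k+L_{ig}\le(1+\frac2k)V+Z_{ig}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:small}]
Preemption can only lower the optimum, so Theorem~\ref{thm:upper} gives
$V\le(\frac32+\frac1{2k})\opt$. Since
$(1+\frac2k)(\frac32+\frac1{2k})\le\frac32+\frac9{2k}$, the first statement
follows from Lemma~\ref{lem:rounding}.

If $m\ge2$ and $p_{\max}\ln m\le\eta\cdot\opt$, the additive term is at most
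$k(1+\log_2k)\,\eta\cdot\opt$. Letting first $\eta\to0$ and then $k\to\infty$
shows that the limit is at most $3/2$.

Conversely, the instances of Section~\ref{sec:lower} have $\opt\ge T$ and
\[
p_{\max}\ln m=\frac{2(T-1)T^3\ln T}{T^2(T^2-1)}\le2\ln T .
\]
For every $\eta>0$, they thus satisfy $p_{\max}\ln m\le\eta\cdot\opt$ once $T$
is large enough. By the proof of Theorem~\ref{thm:lower}, the ratio is at least
$3/2$ for every $\eta>0$. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANR}
Azar, Y., Naor, J., Rom, R.: The competitiveness of on-line assignments.
Journal of Algorithms \textbf{18}(2) (1995)

\bibitem{BDMW}
Balig\'acs, J., Disser, Y., Mosis, N., Weckbecker, D.: An improved algorithm
for open online dial-a-ride. In: WAOA (2022). arXiv:2210.13854

\bibitem{BDSW}
Balig\'acs, J., Disser, Y., Soheil, F., Weckbecker, D.: Tight analysis of the
lazy algorithm for open online dial-a-ride. arXiv:2210.13850 (2022)

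\bibitem{BKL}
Bienkowski, M., Kraska, A., Liu, H.: Traveling repairperson, unrelated
machines, and other stories about average completion times. In: ICALP (2021)

\bibitem{CV}
Chen, B., Vestjens, A.P.A.: Scheduling on identical machines: How good is LPT
in an on-line setting? Operations Research Letters \textbf{21}(4) (1997)

\bibitem{CVW}
Chen, B., Vestjens, A.P.A., Woeginger, G.J.: On-line scheduling of two-machine
open shops where jobs arrive over time. Journal of Combinatorial Optimization
\textbf{1}(4) (1998)

\bibitem{GS}
Gonzalez, T., Sahni, S.: Open shop scheduling to minimize finish time. Journal
of the ACM \textbf{23}(4) (1976)

\bibitem{HL}
Hong, K.S., Leung, J.Y.T.: On-line scheduling of real-time tasks. IEEE
Transactions on Computers \textbf{41}(10) (1992)

\bibitem{HKTWZ}
Huang, Z., Kang, N., Tang, Z.G., Wu, X., Zhang, Y.: Online makespan
minimization: The power of restart. In: APPROX (2018). arXiv:1806.02207

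\bibitem{Joh}
Johannes, B.: Scheduling parallel jobs to minimize the makespan. Journal of
Scheduling \textbf{9}(5), 433--452 (2006)

\bibitem{LL}
Lawler, E.L., Labetoulle, J.: On preemptive scheduling of unrelated parallel
processors by linear programming. Journal of the ACM \textbf{25}(4) (1978)

\bibitem{LLP}
Lee, K., Leung, J.Y.T., Pinedo, M.L.: Makespan minimization in online
scheduling with machine eligibility. Annals of Operations Research
\textbf{204} (2013)

\bibitem{Ren}
R\'enyi, A.: Th\'eorie des \'el\'ements saillants d'une suite d'observations.
Annales de la Facult\'e des Sciences de l'Universit\'e de Clermont \textbf{8}
(1962)

\bibitem{SWW}
Shmoys, D.B., Wein, J., Williamson, D.P.: Scheduling parallel machines on-line.
SIAM Journal on Computing \textbf{24}(6) (1995)

\bibitem{WYZ}
Wang, Z., Ying, Z., Zhang, Y.: Online makespan minimization: Beat LPT by
dynamic locking. arXiv:2311.11195 (2023)

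\bibitem{YDS}
Yao, F., Demers, A., Shenker, S.: A scheduling model for reduced CPU energy.
In: FOCS (1995)

\end{thebibliography}
\end{document}
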